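\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Crlr}[Thm]{Corollary}
\newtheorem*{Crlr*}{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\Fs{F^{sep}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Iso}{Iso}

\title{Primary decomposition and birational classification of generalized Severi-Brauer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every generalized Severi-Brauer variety $V_r(A)$ is birational to the product of a projective space and of varieties $V_{p^i}(D_p)$ attached to the primary components of $A$. This proves Krashen's generalization of Amitsur's conjecture, for all $r$, for every algebra other than a division algebra of prime power degree, and it classifies the corresponding varieties birationally. For division algebras of prime power degree we obtain partial results. Among them, Amitsur's original conjecture holds for every Severi-Brauer variety containing an elliptic normal curve, provided that the degree is odd or the characteristic is not $2$.
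\end{abstract}

\section{Introduction}

Let $F$ be an infinite field and $A$ a central simple $F$-algebra of degree $n$. The right ideals of $A$ of dimension $rn$ form the generalized Severi-Brauer variety $V_r(A)$, of dimension $r(n-r)$, and we put $V(A)=V_1(A)$. By $A^l$ we mean the algebra of degree $n$ with Brauer class $l[A]$. The symbol $\approx$ denotes birational equivalence.

We are concerned with the following problem.

\begin{Conj}[Amitsur \cite{Am} for $r=1$, Krashen \cite{Kr}]\label{conj}
If $l$ is prime to $\ind A$ and $0<r<n$, then $V_r(A)\approx V_r(A^l)$.
\end{Conj}

As in \cite{Kr}, the assertion $V_r(A)\approx V_r(A^l)$ is abbreviated $(A,l)_r$.

For $r=1$ the conjecture was proved by Amitsur for cyclic algebras, and by Roquette \cite{Ro} for solvable crossed products and for algebras which are not division. Tregub \cite{Tr} proved it when $n$ is odd and $(\Z/n)^*$ is generated by $-1$ and $2$, and Krashen \cite{Kr2} treated certain semidirect product algebras. Koll\'ar \cite{Ko} proved it whenever $n$ is not a prime power. His proof rests on the formula $V(A_1\otimes A_2)\approx V(A_1)\times V(A_2)\times\P^N$ for algebras of coprime degrees, which is also in Florence \cite{Fl}.

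Less is known for $r>1$. Krashen proved $(A,-1)_r$. His transfer theorem reduces $(A,l)_r$ to the same assertion for the primary components of $A$, if at most one prime divides both $r$ and $\ind A$. Florence proved that $V_r(A)\approx V_{\gcd(r,n)}(A)\times\P^N$ and deduced cases of the conjecture. His reduction yields $(A,l)_r$ whenever $\min(r,n-r)\geq3\gcd(r,n)$, but it gives no information when $r$ divides $n$.

Our main theorem contains both of the formulas above, and it has no hypothesis on $A$ or $r$. Let $D_p$ be the division algebra representing the $p$-primary part of $[A]$, and put $r_p=\gcd(r,\deg D_p)$.

\begin{Thm*}[\ref{main}]
For any $A$ and any $0<r<n$ there is an $N\geq0$ such that
\[ V_r(A)\approx \P^N\times\prod_p V_{r_p}(D_p). \]
\end{Thm*}

The proof uses an incidence variety, cut out by a general trilinear form, between Grassmannians twisted by two different Brauer classes. It is modeled on Florence's incidence varieties between subspaces of an algebra and of its dual. The new point is that the space of equations carries a Brauer class of its own. No further projective factor can be split off from $V_{r_p}(D_p)$, because this variety is incompressible by a theorem of Karpenko \cite{Ka}.

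Call the pair $(A,r)$ \emph{exceptional} if $A$ is a division algebra, $n$ is a prime power, and $\min(r,n-r)$ divides $2n$.

\begin{Crlr*}[\ref{conjholds}]
Conjecture \ref{conj} holds for every pair $(A,r)$ which is not exceptional. In particular it holds for all $r$ if $n$ is not a prime power, or if $A$ is not a division algebra.
\end{Crlr*}

In contrast with \cite{Kr}, nothing is assumed about the primary components. It is observed in \cite{Kr} that birational generalized Severi-Brauer varieties need not give the same subgroup of $\Br(F)$. The correct invariant is the \emph{type} of $(A,r)$, by which we mean the set of triples $(p,r_p,\langle[D_p]\rangle)$ with $r_p<\deg D_p$. De Clercq \cite{DC} showed that these data classify the upper motives.

\begin{Crlr*}[\ref{classification}]
If $(A,r)$ is not exceptional, then a generalized Severi-Brauer variety is birational to $V_r(A)$ if and only if it has the same dimension and the same type.
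\end{Crlr*}

\subsection{New cases in prime power degree}

An \emph{elliptic normal curve} in $V(A)$ is a smooth curve of genus one, defined over $F$, which over $\Fs$ is embedded in $\P^{n-1}$ by a complete linear system of degree $n$. Such curves are the output of $n$-descent on elliptic curves. For $n\geq3$ they always exist over number fields \cite{AAS}, but not over all fields \cite{RS}.

\begin{Thm}\label{rest}
Let $(A,r)$ be exceptional with $n=p^k$. Put $s=\gcd(r,n)$, so that $\min(r,n-r)$ is $s$ or $2s$, and let $l$ be prime to $p$.
\begin{enumerate}
\item[(a)] Suppose $\min(r,n-r)=2s$. Then $(A,l)_r$ is true if $(A,l)_1$ is true, and also if $1<s^2<n$.
\item[(b)] Suppose $\min(r,n-r)=s$ and $l\equiv\pm1\pmod s$. Then $(A,l)_r$ is true in each of the following cases:
\begin{enumerate}
\item[(i)] $A$ is a solvable crossed product;
\item[(ii)] $n$ is odd, and $-1$ and $2$ generate $(\Z/n)^*$;
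\item[(iii)] $V(A)$ contains an elliptic normal curve (if $p=2$ and $s=1$, assume also that $\operatorname{char}F\neq2$).
\end{enumerate}
\end{enumerate}
\end{Thm}

The congruence in (b) is automatic for $s\leq4$. For $r=1$, case (iii) is therefore a case of Amitsur's original conjecture, with a geometric hypothesis in place of one on subfields.

\begin{Crlr}
Conjecture \ref{conj} holds for all $r$ when $n\leq24$, except possibly for division algebras of degree $8$, $16$ or $17$. Over a local or global field it holds except possibly when $A$ is a division algebra of degree $p^k$ and $\min(r,n-r)=p^i\geq5$.
\end{Crlr}
\begin{proof}
Only exceptional pairs need be considered. For $n\leq4$ every $l$ is $\pm1$ modulo $n$. For $n=5,7,9,11,13,19,23$, Tregub's theorem applies and $s\leq3$, so we may use (a) and (b)(ii). Over local and global fields $A$ is cyclic, and we use (a) and (b)(i).
\end{proof}

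\begin{Rem}
We do not prove the full conjecture. It is left open for the exceptional pairs not covered above, beginning with general division algebras of degree $8$.
\end{Rem}

\section{Preliminaries}

Varieties are geometrically integral. We write $X\succ Y$ if $X\approx Y\times\P^N$ for some $N\geq0$. This relation is transitive and compatible with products. Brauer equivalence is denoted by $\sim$, and $\Gamma$ is the Galois group of $\Fs/F$.

\subsection{Twisted Vector Spaces}

A \emph{twisted space} is a finite dimensional $\Fs$-vector space $V$ with a continuous family of $\sigma$-semilinear bijections $g_\sigma$, $\sigma\in\Gamma$, such that $g_\sigma g_\tau=c(\sigma,\tau)g_{\sigma\tau}$ for a $2$-cocycle $c$ with values in $(\Fs)^*$. Its \emph{class} is $[c]\in\Br(F)$. Rescaling the $g_\sigma$ replaces $c$ by any cohomologous cocycle. Classes add under tensor products and change sign under duality. A subspace stable under all $g_\sigma$ is a twisted space with the same cocycle.

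If $V\neq0$, then $\End(V)$ descends to a central simple algebra $A$, and $\Gr(r,V)$ descends to $V_r(A)$. Every $A$ arises in this way, and we choose signs so that $[A]=[c]$. Thus a twisted space of dimension $z$ and class $\gamma$ exists exactly when $\ind\gamma$ divides $z$.

\subsection{Generalized Severi-Brauer Varieties}

We allow $r=n$, in which case $V_r(A)$ is a point. Passing to annihilators gives $V_r(A)\cong V_{n-r}(A^{op})$. The variety $V_r(A)$ has a rational point if and only if $\ind A$ divides $r$, and it is then rational \cite{Bl}. This has the following well known consequence (\cite{Am}, \cite{Kr}).

\begin{Lem}\label{swap}
If $l$ is prime to $\ind A$ and $N\geq r(n-r)$, then $V_r(A)\times\P^N\approx V_r(A^l)\times\P^N$.
\end{Lem}
\begin{proof}
The algebras $A$ and $A^l$ have equal index over every extension of $F$. Hence $V_r(A)\times V_r(A^l)$ is rational over each of its factors.
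\end{proof}

We quote three results of Krashen, writing $tr$ for Weil transfer.

\begin{Thm}[{\cite[3.1, 4.1, 4.4]{Kr}}]\label{krashen}
The assertion $(A,-1)_r$ is always true. If $K\subset A$ is a separable subfield whose centralizer $B$ has degree greater than $1$, and $W=tr_{K/F}V(B)$, then
\[ F(V(A))\cong F(W)(V(D)), \]
where $D\sim A_{F(W)}$ has degree $[K:F]$. Moreover, $(B,l)_1$ and $(D,l)_1$ together imply $(A,l)_1$.
\end{Thm}

\section{The Case of an Elliptic Normal Curve}

In this section $C\subset V(A)$ is an elliptic normal curve. For $c\in(\Z/n)^*$ we put $X_r(c)=V_r(A^{1/c})$, the inverse being taken modulo $n$.

\begin{Prop}\label{shift}
Let $0<r<n$. If $c$, $e$ and $c+re^2$ are units modulo $n$, then $X_r(c)\approx X_r(c+re^2)$.
\end{Prop}

For $r=1$ and over the complex numbers, the birational maps in the proof are due to Polishchuk \cite{Po}, who studied them in connection with the Poisson structures of Feigin and Odesskii. Grassmannians of extensions appear in that context in \cite{HP}. We construct the maps for all $r$ and determine their effect on Brauer classes.

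\begin{proof}
\emph{The bundles.} Let $L$ be the restriction of $\mathcal O(1)$ to $C_{\Fs}$. Then $H^0(L)$ is a twisted space of class $\alpha=-[A]$. On a genus one curve over an algebraically closed field of any characteristic, there is a unique stable bundle of given rank and determinant when the rank and degree are coprime (\cite{At}, \cite{Od}). Atiyah's construction uses only a rational point, twists by line bundles and universal extensions, so the same is true over $\Fs$.

For $a,b\geq1$ with $\gcd(a,bn)=1$, let $\E(a,b)$ be the stable bundle of rank $a$ and determinant $L^b$. It is isomorphic to its Galois conjugates and has only scalar automorphisms. A choice of isomorphisms therefore gives a $2$-cocycle, with some class $\beta\in\Br(F)$. Taking determinants gives $a\beta=b\alpha$. Also $H^0(\E(a,b))$ is a twisted space of class $\beta$ and dimension $bn$, so $bn\beta=0$. Since $a$ is invertible modulo $bn$, it follows that $\beta=(b/a)\alpha$.

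Choose coprime positive integers $a'\equiv e$ and $a''\equiv c/e$ modulo $n$, and positive integers $b',b''$ with $a'b''-a''b'=1$. Put $a=a''+ra'$ and $b=b''+rb'$. Then $a'b-ab'=1$ and $aa'\equiv c+re^2$. So the bundles
\[ \E'=\E(a',b'),\qquad \E=\E(a,b),\qquad \E''=\E(a'',b'') \]
are defined, and their slopes are strictly increasing. By stability, Serre duality and Riemann-Roch, the twisted spaces
\[ H=\Hom(\E',\E),\qquad H'=\Ext^1(\E'',\E') \]
both have dimension $n$. Their classes are
\[ \Big(\frac ba-\frac{b'}{a'}\Big)\alpha=\frac{\alpha}{c+re^2},\qquad
\Big(\frac{b'}{a'}-\frac{b''}{a''}\Big)\alpha=-\frac\alpha c . \]
Signs do not matter, by \ref{krashen}. It therefore suffices to find a $\Gamma$-equivariant birational map between $\Gr(r,H)$ and $\Gr(r,H')$.

\emph{One exact sequence.} We claim that over the algebraic closure there is an exact sequence
\begin{equation}\label{seq}
0\to\E'^{\oplus r}\to\E\to\E''\to0 .
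\end{equation}
Let $\mathcal G$ be the extension of $\E''$ by $\E'^{\oplus r}$ given by $r$ independent elements of $H'$. The connecting map $\Hom(\E'^{\oplus r},\E')\to H'$ is injective and $\Hom(\E'',\E')=0$. Thus $\Hom(\mathcal G,\E')=0$, and by duality $\Ext^1(\E',\mathcal G)=0$.

The bundles $\mathcal G$ and $\E$ have the same rank and determinant. For a sufficiently negative line bundle $M$, both are therefore extensions of one and the same line bundle by $M^{\oplus(a-1)}$ \cite[Theorem 2]{At}. Joining the two extension classes by a line gives a family $\mathcal G_t$, $t\in\A^1$, of constant determinant, with $\mathcal G_0=\mathcal G$ and $\mathcal G_1=\E$. Because $\Ext^1(\E',\mathcal G_0)=0$, the inclusion $\E'^{\oplus r}\to\mathcal G_0$ extends over a neighborhood of $t=0$. Stability is an open condition. So for general $t$ the bundle $\mathcal G_t$ is stable and contains $\E'^{\oplus r}$ as a subbundle with stable quotient. By uniqueness, $\mathcal G_t\cong\E$ and the quotient is $\E''$. This proves the claim.

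\emph{The map.} Let $\mathcal U\subset\Gr(r,H)$ be the open set of those $U$ for which $U\otimes\E'\to\E$ is a subbundle with stable quotient. Let $\mathcal W\subset\Gr(r,H')$ be the open set of those $W$ for which the tautological extension of $\E''$ by $W^*\otimes\E'$ is stable. By (\ref{seq}), $\mathcal U$ is not empty.

For $U\in\mathcal U$, the quotient is isomorphic to $\E''$, uniquely up to a scalar. The extension class is a linear map $U^*\to H'$, which is injective since $\Hom(\E,\E')=0$. Its image is a point of $\mathcal W$. Conversely, for $W\in\mathcal W$ the extension is isomorphic to $\E$, uniquely up to a scalar. This gives an injection $W^*\to H$ whose image is a point of $\mathcal U$.

The two constructions are mutually inverse. They are morphisms, because a family of bundles over a reduced base, all of whose members are isomorphic to one simple bundle, is Zariski locally constant by Grauert's theorem. They do not depend on any choice, so they commute with $\Gamma$.
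\end{proof}

\begin{Thm}\label{elliptic}
Let $A$ be a division algebra of degree $n=p^k$ such that $V(A)$ contains an elliptic normal curve. Let $s<n$ divide $n$, and let $l\equiv\pm1\pmod s$ be prime to $p$. If $p=2$ and $s=1$, assume $\operatorname{char}F\neq2$. Then $(A,l)_s$ is true.
\end{Thm}
\begin{proof}
If $s>1$, then \ref{shift} with $e=1$ gives $X_s(1)\approx X_s(1+s)\approx X_s(1+2s)\approx\cdots$. Together with \ref{krashen} this proves the assertion.

Let $s=1$ and let $p$ be odd. Taking $e=1$ shows that $X_1(jp+1),\dots,X_1(jp+p-1)$ are birational to each other, for every $j$. By Hensel's lemma $jp+1$ is the square of a unit $e$ modulo $n$. With this $e$ we get $X_1(1)\approx X_1(jp+2)$. Hence all the $X_1(c)$ are birational.

Finally let $s=1$ and $p=2$, and let $J$ be the Jacobian of $C$. Translation by $x\in J[n](\Fs)$ is induced by an element $h_x\in A_{\Fs}^*$, unique up to a scalar. The commutator pairing of these elements is nondegenerate \cite[\S23]{Mu}. So the $h_x$ are eigenvectors for distinct characters of $J[n]$ acting by conjugation, and they are linearly independent. If $4^j<n$, the pairing is trivial on $J[2^j]$. The corresponding $h_x$ then span a $\Gamma$-stable \'etale algebra, which descends to a separable subfield $K_j\subset A$ of degree $4^j$. These fields form a chain with steps of degree $4$, and the last has a centralizer of degree $2$ or $4$. In degrees $2$ and $4$ every odd $l$ is congruent to $\pm1$. Applying \ref{krashen} along the chain gives $(A,l)_1$.
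\end{proof}

\section{The Decomposition Theorem and Corollaries}

\begin{Thm}\label{main}
Let $A$ be central simple of degree $n$, and let $0<r<n$. Let $D_p$ be the division algebra representing the $p$-primary part of $[A]$, and put $d_p=\deg D_p$ and $r_p=\gcd(r,d_p)$. Then
\[ V_r(A)\approx\P^N\times\prod_pV_{r_p}(D_p), \]
where $N=r(n-r)-\sum_p\delta_p$ and $\delta_p=r_p(d_p-r_p)$.
\end{Thm}

We postpone the proof to Section \ref{proofsec} and first draw the consequences.

\begin{Lem}\label{room}
If $(A,r)$ is not exceptional, then $N\geq\delta_p$ for every $p$.
\end{Lem}
\begin{proof}
Suppose first that $n\neq d_p$. For positive integers $a\leq b$ and $a'\leq b'$ we have
\begin{equation}\label{ineq}
aa'(bb'-aa')=aa'\big(b'(b-a)+a(b'-a')\big)\geq b'a(b-a)+a'(b'-a').
\end{equation}
The number $t=\prod_q r_q$ divides both $r$ and $n$, so $r(n-r)\geq t(n-t)$. Apply (\ref{ineq}) with $a=r_p$, $b=d_p$, $a'=t/r_p$ and $b'=n/d_p\geq2$. Then apply it to the last term, removing the other primes one at a time. The result is $t(n-t)\geq2\delta_p+\sum_{q\neq p}\delta_q$, as required.

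Now suppose $n=d_p$. Write $s=r_p$, $n=ms$ and $\min(r,n-r)=us$, so that $\gcd(u,m)=1$. As the pair is not exceptional, $u\geq3$, and hence $m\geq2u+1\geq7$. Therefore
\[ r(n-r)\geq 3(m-3)s^2\geq2(m-1)s^2=2\delta_p.\qedhere \]
\end{proof}

\begin{Crlr}\label{conjholds}
If $(A,r)$ is not exceptional, then $(A,l)_r$ is true for every $l$ prime to $\ind A$.
\end{Crlr}
\begin{proof}
By \ref{room} and \ref{swap}, the factor $\P^N$ in \ref{main} lets us replace $V_{r_p}(D_p)$ by $V_{r_p}(D_p^l)$, one prime at a time. The outcome is the decomposition of $V_r(A^l)$. This is the way Koll\'ar argues for $r=1$.
\end{proof}

\begin{Crlr}\label{classification}
Suppose $(A,r)$ is not exceptional, $B$ is any central simple $F$-algebra, and $0<r'<\deg B$. Then $V_r(A)\approx V_{r'}(B)$ if and only if the two varieties have the same dimension and $(A,r)$, $(B,r')$ have the same type.
\end{Crlr}
\begin{proof}
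Sufficiency is proved exactly as in \ref{conjholds}, since the factors with $r_p=d_p$ are points.

Necessity is essentially in \cite{DC}, and we give a direct argument. Fix $p$. Write $D=D_p$ and $a=r_p$, and let $D',a'$ be the same data for $(B,r')$. By symmetry we may suppose $a<\deg D$, and we must show that $a=a'$ and $\langle[D]\rangle=\langle[D']\rangle$.

Over $F(V_r(A))$ the index of $D'$ divides $a'$. The factors in \ref{main} other than $V_a(D)$ become rational over an extension of degree prime to $p$, so they do not affect the index of a $p$-primary algebra. Hence $D'$ already has index dividing $a'$ over $F(V_a(D))$. In the same way, $D$ has index dividing $a$ over $F(V_{a'}(D'))$, and in particular $a'<\deg D'$. The index reduction formula \cite{MPW} reads
\[ \ind D'_{F(V_a(D))}=\gcd_{i\geq1}\ \frac a{\gcd(i,a)}\ind\big([D']-i[D]\big). \]
All its terms are powers of $p$. So there are $i,j\geq1$ for which $\gamma=[D']-i[D]$ and $\gamma'=[D]-j[D']$ satisfy
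\begin{equation}\label{indices}
\ind\gamma\leq\frac{a'\gcd(i,a)}a,\qquad \ind\gamma'\leq\frac{a\gcd(j,a')}{a'}.
\end{equation}
Multiplying a nonzero $p$-primary class by $p$ lowers its index \cite{Al}. Therefore $\ind(j\gamma)\leq\max\big(1,\ind\gamma/\gcd(j,a')\big)$. It follows that $(1-ij)[D]=\gamma'+j\gamma$ has index at most $a<\deg D$. So $p$ divides $1-ij$, and both $i$ and $j$ are prime to $p$. Now (\ref{indices}) forces $a=a'$ and $\gamma=0$.
\end{proof}

\subsection{The Exceptional Pairs}

The next proposition converts a question about $V_s$ into one about ordinary Severi-Brauer varieties. Twisting by the torus of a maximal subfield is also the method of \cite{Fl}.

\begin{Prop}\label{torus}
Let $E\subset A$ be a separable subfield of degree $n$, and let $s<n$ divide $n$. There are a regular extension $K/F$ and a central simple $K$-algebra $C$ of degree $n$, containing $E\otimes K$, such that
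\[ F(V_s(A^l))\cong K(V(C^l))\quad\text{for all } l\equiv1\pmod s. \]
\end{Prop}
\begin{proof}
Let $T=GL_1(E)/\mathbb G_m$. Over any extension of $F$, the group of classes of $T$-torsors is the group of Brauer classes split by $E$. If a torsor has class $[B]$, with $\deg B=n$, then it twists $\Gr(s,E)$ into $V_s(B)$. The torsor itself is an open subset of $V(B)$, because $T$ is open in $\P(E)$.

The action of $T$ on $\Gr(s,E)$ is generically free. Indeed, after splitting $E$ it is scheme-theoretically free where no Pl\"ucker coordinate vanishes. So a dense open subset of $\Gr(s,E)$ is a $T$-torsor over a variety $S$. Put $K=F(S)$, and let $P$ be the generic fiber, of class $\beta$. Twist the equivariant map $P\to\Gr(s,E)_K$ by $-\beta$. The source becomes the trivial torsor, so the twisted Grassmannian has a $K$-point. Hence $\ind\beta$ divides $s$, and $s\beta=0$.

Since $T$ is commutative, twisting by $l[A]$ shows that an open subset of $V_s(A^l)$ is a $T$-torsor over $S$ with generic class $\beta+l[A]$. For $l\equiv1\pmod s$ this equals $l(\beta+[A])$. We take $C$ of class $\beta+[A]$.
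\end{proof}

\begin{Lem}\label{tower}
Let $C$ be a central simple $K$-algebra of degree $ns$, with $s\geq2$, containing a separable subfield $E$ of degree $n$. If $l$ is prime to $ns$ and $e=n(s-1)$, then $V(C)\times\P^e\approx V(C^l)\times\P^e$.
\end{Lem}
\begin{proof}
Let $B$ be the centralizer of $E$. As $\ind C^l_E$ divides $s$, the field $E$ also embeds in $C^l$, with centralizer $B^l$. Let $W,D$ and $W',D'$ be given by \ref{krashen} for $C$ and $C^l$. Both $W$ and $W'$ have dimension $e$. Over the function field of either one, $B$ and $B^l$ split, so the other becomes the transfer of a projective space and is rational. Over $K(W\times W')$ the algebras $D'$ and $D^l$ are isomorphic. Thus $V(C^l)\times\P^e$ has the same function field as the $K(W)$-variety $V(D^l)\times\P^e$. Since $e\geq n-1$, the latter is birational to $V(D)\times\P^e$ by \ref{swap}, and this has the function field of $V(C)\times\P^e$.
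\end{proof}

\begin{proof}[Proof of \ref{rest}]
(b) By duality and \ref{krashen} we may assume $r=s$ and $l\equiv1\pmod s$. Case (iii) is \ref{elliptic}. For the other two, apply \ref{torus}, taking $E/F$ solvable Galois in case (i). Then $(C,l)_1$ holds by Roquette's theorem in case (i) and by Tregub's in case (ii).

(a) Here $n/s$ is odd and at least $5$. By \ref{main},
\begin{equation}\label{twos}
V_r(A)\approx V_s(A)\times\P^{sn-3s^2},
\end{equation}
and likewise for $A^l$. The endomorphisms of the tautological subspace $U$ form a vector bundle $\mathcal D$ of rank $s^2$ on $V_s(A)$.

Suppose $(A,l)_1$ is true. A subspace $U$ together with an endomorphism having distinct eigenvalues is the same as an unordered set of $s$ independent lines labeled by distinct scalars. So the total space of $\mathcal D$ gives
\[ V_s(A)\times\P^{s^2}\approx\operatorname{Sym}^s(V(A)\times\A^1), \]
a variant of a theorem of Krashen and Saltman \cite{KS}. The birational type of the right side is the same for $A$ and $A^l$. Since $sn-3s^2\geq s^2$, we obtain $(A,l)_r$ from (\ref{twos}).

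Now suppose $1<s^2<n$. If $p=3$, then $(A,l)_1$ is true by Tregub's theorem, because $2$ is a primitive root modulo $3^k$. So let $p\geq5$. Then $n\geq5s^2$, and
\[ e:=sn-5s^2\geq n(s-1)\geq3s^2-1 . \]
The pairs of matrices which generate $M_s$ form a $PGL_s$-torsor over a variety $M$. Its generic fiber defines the generic division algebra $\Delta$ of degree $s$ over $K=F(M)$ (see \cite{Sa}). The total space of $\mathcal D\oplus\mathcal D$ maps rationally to $M$. A point in the fiber over a given pair of matrices is an embedding of the underlying $s$-dimensional space into the twisted space of $A$, up to a scalar. The generic fiber is therefore open in $V(A\otimes\Delta^{op})$. If we write $K\{C\}$ for the function field of the $K$-variety $V(C)\times\P^e$, then (\ref{twos}) gives
\[ F(V_r(A))\cong K\{A\otimes\Delta^{op}\},\qquad F(V_r(A^l))\cong K\{A^l\otimes\Delta^{op}\}. \]
By \ref{tower}, applied with a separable maximal subfield of $A$, the first field is isomorphic to $K\{A^l\otimes(\Delta^l)^{op}\}$. It remains to exchange $\Delta^l$ for $\Delta$.

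Take two copies $(K_1,\Delta_1)$ and $(K_2,\Delta_2)$ of $(K,\Delta)$, and choose $l'$ with $ll'\equiv1\pmod s$. Let $\Omega$ be the function field of the $F(M\times M)$-variety
\[ \Iso(\Delta_2,\Delta_1^l)\times\Iso(\Delta_1,\Delta_2^{l'}). \]
The first factor has the same function field as the affine space of pairs of elements of $\Delta_1^l$ over $K_1$. Over that field the second factor is $PGL_1(\Delta_1)$, which is rational. So $\Omega$ is purely transcendental of degree $3s^2-1$ over $K_1$, and by symmetry over $K_2$. Since $\Delta_1^l\cong\Delta_2$ over $\Omega$ and $e\geq3s^2-1$, we get an $F$-isomorphism
\[ K_1\{A^l\otimes(\Delta_1^l)^{op}\}\cong K_2\{A^l\otimes\Delta_2^{op}\}.\qedhere \]
\end{proof}

\section{Proof of the Decomposition Theorem}\label{proofsec}

We construct a variety with two fibrations in twisted Grassmannians, and then choose the numerical data so that one of the two is birational. A first choice replaces $r$ by $\gcd(r,n)$. A second separates the primes.

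\subsection{The Incidence Variety}

\begin{Prop}\label{incidence}
Let $A,A'$ be central simple of degrees $n,n'$, and let $z\geq0$ be a multiple of $\ind(A\otimes A')$. Suppose $r,r'\geq1$ satisfy
\[ r+zr'\leq n,\qquad r'+zr= n'. \]
Then, with $K=F(V_{r'}(A'))$, we have $F(V_r(A))\cong K(V_r(C))$, where $C\sim A_K$ has degree $n-zr'$.
\end{Prop}
\begin{proof}
Let $V,V'$ be twisted spaces for $A,A'$, with cocycles $c,c'$. By the hypothesis on $z$ there is a twisted space $Z$ of dimension $z$ with cocycle $(cc')^{-1}$. The space $\mathcal T$ of trilinear forms on $V\times V'\times Z$ has trivial cocycle, so it descends to an $F$-vector space. Put
\[ \mathcal I=\{(t,U,U')\in\mathcal T\times\Gr(r,V)\times\Gr(r',V')\mid t(U,U',Z)=0\}. \]
This is a vector bundle over the product of the Grassmannians, so it is irreducible. Let $\mathcal I^\circ$ be the open subset on which both of the maps
\begin{equation}\label{two}
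U\otimes Z\to V'^*,\qquad U'\otimes Z\to V^*
\end{equation}
induced by $t$ are injective.

The set $\mathcal I^\circ$ is not empty. To see this, fix decompositions $V=U\oplus W$ and $V'=U'\oplus W'$. The two maps are determined by the restrictions of $t$ to $U\times W'\times Z$ and to $W\times U'\times Z$. These restrictions may be chosen independently, and we have $rz\leq\dim W'$ and $r'z\leq\dim W$.

Write $U^\perp=\{v'\in V'\mid t(U,v',Z)=0\}$, and define $U'^\perp\subset V$ similarly. Where the first map in (\ref{two}) is injective, $U^\perp$ has dimension $r'$, and necessarily $U'=U^\perp$. So this part of $\mathcal I$ is isomorphic to a nonempty open subset of $\mathcal T\times\Gr(r,V)$. In particular $\mathcal I^\circ$ dominates $\mathcal T$. Since $F$ is infinite, we can choose an $F$-rational $t$ whose fiber $I\subset\mathcal I^\circ$ is not empty. Then $I$ is $\Gamma$-stable, and it descends to a variety isomorphic to a dense open subset of $V_r(A)$.

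On the other hand, $I$ is open in the Grassmann bundle with fibers $\Gr(r,U'^\perp)$ over the open subset of $\Gr(r',V')$ on which the second map in (\ref{two}) is injective. At the generic point of $V_{r'}(A')$, the subspace $U'$ is stable under the $g_\sigma$. Because $t$ is rational, so is $U'^\perp$. Thus $U'^\perp$ is a twisted space over $K$ of class $[A_K]$ and dimension $n-zr'$, and the generic fiber of $I$ over $V_{r'}(A')$ is a dense open subset of $V_r(C)$.
\end{proof}

\subsection{Reducing the Degree and the Rank}

\begin{Lem}\label{degree}
If $A\sim A_0$ and $r\leq\deg A_0\leq\deg A$, then $V_r(A)\succ V_r(A_0)$.
\end{Lem}
\begin{proof}
We may take $V_0\oplus V_1$ as the twisted space of $A$, where $V_0$ belongs to $A_0$ and $V_1$ has the same cocycle. The $r$-dimensional subspaces which project injectively to $V_0$ form the vector bundle over $\Gr(r,V_0)$ with fibers $\Hom(U_0,V_1)$. The cocycles cancel, so this descends to a vector bundle on $V_r(A_0)$.
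\end{proof}

The next lemma is Florence's theorem. It follows from a single application of \ref{incidence}.

\begin{Lem}\label{gcd}
Let $0<r<n$ and $s=\gcd(r,n)$. Then $V_r(A)\succ V_s(A)$.
\end{Lem}
\begin{proof}
Write $r=us$ and $n=ms$, and choose $0<y<m$ with $uy\equiv-1\pmod m$. Replacing $(A,r)$ by $(A^{op},n-r)$ turns $(u,y)$ into $(m-u,m-y)$. This does not change the assertion, since $V_s(A)\approx V_s(A^{op})$. So we may assume $u+y\leq m$.

Put $x=(1+uy)/m$, and apply \ref{incidence} with $A'=M_x(A^{op})$, $r'=s$ and $z=y$. The hypotheses hold, because $A\otimes A'$ is split, $r+ys\leq n$ and $s+yr=xn$. Over $K$ the index of $A$ divides $s$, and hence $r$, so $V_r(C)$ is rational. Using \ref{degree}, we find
\[ V_r(A)\succ V_s(A')\succ V_s(A^{op})\approx V_s(A).\qedhere \]
\end{proof}

\subsection{Separating the Primes}

\begin{Lem}\label{half}
Let $A=A_1\otimes A_2$, where the degrees $n_1,n_2$ are coprime, and let $s=s_1s_2$ with $s_i\mid n_i$. Put $K_1=F(V_{s_1}(A_1))$, and let $B_1\sim(A_1)_{K_1}$ have degree $s_1$. Then $F(V_s(A))$ is $F$-isomorphic to a purely transcendental extension of $K_1(V_s(B_1\otimes A_2))$.
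\end{Lem}
\begin{proof}
Put $m=n_1/s_1$. As $n_2s_2$ is prime to $m$, there are integers $0\leq y<m$ and $x\geq1$ with $1+yn_2s_2=xm$. Take
\[ A'=M_x(A_1^{op}),\qquad r=s,\qquad r'=s_1,\qquad z=yn_2 . \]
Then $A\otimes A'\sim A_2$ has index dividing $z$. Moreover,
\[ s_1+zs=xn_1,\qquad s+zs_1=s_1(s_2+yn_2)\leq s_1n_2(1+y)\leq n_1n_2 . \]
So \ref{incidence} gives $F(V_s(A))\cong K(V_s(C))$, where $K=F(V_{s_1}(A'))$ and $C\sim A_K$ has degree $(m-y)s_1n_2$.

We have $V_{s_1}(A')\succ V_{s_1}(A_1^{op})\approx V_{s_1}(A_1)$, so $K$ is purely transcendental over a copy of $K_1$. Comparing classes and degrees shows that $C\cong M_{m-y}(B_1\otimes A_2)\otimes_{K_1}K$. Hence $K(V_s(C))$ is purely transcendental over $K_1(V_s(M_{m-y}(B_1\otimes A_2)))$. Since $s\leq s_1n_2$, we finish by applying \ref{degree} over $K_1$.
\end{proof}

\begin{Crlr}\label{product}
In the notation of \ref{half}, $V_s(A)\succ V_{s_1}(A_1)\times V_{s_2}(A_2)$.
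\end{Crlr}
\begin{proof}
Apply \ref{half} a second time, over $K_1$, to $A_2\otimes B_1$ with $A_2$ as the first factor. We find that $K_1(V_s(B_1\otimes A_2))$ is purely transcendental over $K_2(V_s(B_2\otimes B_1))$, where $K_2=F(V_{s_1}(A_1)\times V_{s_2}(A_2))$ and $\deg B_2=s_2$. The algebra $B_2\otimes B_1$ has degree $s$, so $V_s(B_2\otimes B_1)$ is a point.
\end{proof}

\begin{proof}[Proof of \ref{main}]
Write $A=\bigotimes_pA_p$, where $A_p\sim D_p$ and $\deg A_p$ is the largest power of $p$ dividing $n$. Put $s_p=\gcd(r,\deg A_p)$. By \ref{gcd} and repeated use of \ref{product},
\[ V_r(A)\succ\prod_pV_{s_p}(A_p). \]
If $s_p\geq d_p$, then $V_{s_p}(A_p)$ is rational and $V_{r_p}(D_p)$ is a point. Otherwise $s_p=r_p$, and $V_{s_p}(A_p)\succ V_{r_p}(D_p)$ by \ref{degree}. The value of $N$ follows by comparing dimensions.
\end{proof}

\end{document}
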